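# Gluon Corrections to Pion Interactions in Chiral Quark Field Theories

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the two-loop gluon corrections to the quark-loop predictions of the quark-level linear sigma model, in closed form and for an arbitrary gluon propagator. The radiative pion decay ratio becomes $F_A/F_V=2/3-\alpha_s/\pi$, and the charged pion polarizability falls in proportion. The quark-loop $\langle r_\pi^2\rangle$ gains a factor $1+4\alpha_s/9\pi$. The $\pi\pi$ coupling $L_2$ receives no correction at this order. We trace this to the chiral anomaly through an all-orders formula, which also gives the three-loop term of $L_2$ at large $N_c$.

PACS numbers: 11.30.Rd, 12.38.Bx, 12.39.Fe

## I. Introduction

Scadron [1] compared two descriptions of low-energy pions:

a) the chiral quark model (CQM) and its extension to the quark-level linear $\sigma$ model (L$\sigma$M);

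b) chiral perturbation theory (ChPT), with its low-energy constants $L_i$ [2].

At one loop the first gives $\langle r_\pi^2\rangle=3/4\pi^2f_\pi^2$, the form factor ratio $\gamma=F_A/F_V=2/3$, and $\alpha_{\pi^+}\approx3.9\times10^{-4}\,{\rm fm}^3$. The later review [3] retains this framework. The data have since sharpened. PIBETA finds $\gamma\approx0.46$ when $F_V$ is fixed by CVC [4], and the chiral-limit value extracted with two-loop ChPT is $0.50\pm0.05$ [5].

Gluon exchange within the quark loop is of leading order in $N_c$, but is omitted in [1,3]. The closest earlier treatment, by Espriu, de Rafael and Taron [6], keeps only the gluon condensate. Ladder models evaluate the $L_i$ numerically [7]. Two combinations are known at order $\alpha_s$ from two-point functions: $L_{10}$, as the electroweak $S$ parameter [8], and a pseudoscalar moment [9]. The observables above also require three- and four-point functions. To our knowledge their order-$\alpha_s$ terms have not been computed.

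We compute them here. Let $\kappa=N_c/48\pi^2$. Write the gluon exchange as $g_s^2D(k)=4\pi\alpha_s(k^2)/k^2$, and set $z=k^2/m_q^2$ and $a(z)=C_F\alpha_s(k^2)/\pi$. Our result for the quark loop is

$$
\begin{aligned}
L_9&=\kappa\,(1+X_2), & L_{10}&=-\tfrac{\kappa}{2}\left(1+\tfrac92X_1+2X_2\right),\\
L_2&=2L_1=\tfrac{\kappa}{4}, & L_3&=-\tfrac{\kappa}{2}\left(1+\tfrac92X_1-3X_2\right).
\end{aligned}\tag{1}
$$

Here $X_i=\int_0^\infty dz\,a(z)\Phi_i(z)$, with the positive kernels

$$
\Phi_1=\int_0^1dx\,\frac{y^2z}{h^4},\qquad \Phi_2=\int_0^1dx\,\frac{y^3z^2}{h^4},\qquad y=x(1-x),\quad h=1+yz. \tag{2}
$$

For a constant coupling, $X_1=a/6$ and $X_2=a/3$.

Sec. II sets up the calculation and Sec. III finds the charge radius. Secs. IV and V treat $F_A/F_V$ and the polarizability. Sec. VI treats $\pi\pi$ scattering, and Sec. VII compares the results with data.

## II. CQM Link to the Chiral Lagrangian

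We work in Euclidean space with

$$
\mathcal L=\bar\psi\left[\gamma_\mu(\partial_\mu-iL_\mu P_L-iR_\mu P_R-ig_sG_\mu)+m_q(UP_L+U^\dagger P_R)\right]\psi. \tag{3}
$$

Chiral symmetry lets us set $U=1$. Let $\Delta=R-L$, and let $\nabla$ be the covariant derivative for $(L+R)/2$. The parity-even terms of dimension four with one flavor trace are

$$
\begin{aligned}
\mathcal L_4={\rm Tr}\big[&-L_0\Delta_\mu\Delta_\nu\Delta_\mu\Delta_\nu-L_3'\Delta_\mu\Delta_\mu\Delta_\nu\Delta_\nu+L_D(\nabla\!\cdot\!\Delta)^2\\
&+iL_9(F^R+F^L)_{\mu\nu}\Delta_\mu\Delta_\nu-L_{10}F^R_{\mu\nu}F^L_{\mu\nu}\big],
\end{aligned}\tag{4}
$$

plus a contact term that does not mix $L$ with $R$. The standard constants are $L_2=2L_1=L_0$ and $L_3=L_3'-2L_0$. Tree-level $\sigma$ exchange does not affect $L_2$, $L_9$ or $L_{10}$.

Give flavor 1 unit charge in a constant field $F_{\mu\nu}$, and leave flavor 2 neutral. The kinetic momenta obey $[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu}$. We represent operators by their Weyl symbols, which multiply to first order in $F$ as

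$$
f\star g=fg+\tfrac i2F_{\rho\sigma}\,\partial_\rho f\,\partial_\sigma g. \tag{5}
$$

For charged components $l_\mu$ of $L_\mu$ and $r_\mu$ of $R_\mu$, Eq. (4) contains

$$
l_\mu^\dagger\left[-2L_{10}(\Pi^2\delta_{\mu\nu}-\Pi_\nu\Pi_\mu)-2L_D\Pi_\mu\Pi_\nu+2iL_9F_{\mu\nu}\right]r_\nu .
$$

Write the symbol of the bracket as $\kappa(c_1q^2\delta_{\mu\nu}+c_2q_\mu q_\nu+ic_3F_{\mu\nu})$. Then (5) gives

$$
L_{10}=-\tfrac\kappa2c_1,\qquad L_D=-\tfrac\kappa2(c_1+c_2),\qquad L_9=\tfrac\kappa2\left(c_3-c_1-\tfrac12c_2\right). \tag{6}
$$

In the quark theory, the parity-even $l^\dagger r$ kernel is

$$
K_{\mu\nu}=-\frac{N_c}{2}\int_p{\rm tr}\left[\gamma_\mu S_1^e(p+q)\gamma_\nu S_2^e(p)\right], \tag{7}
$$

where $\int_p=\int d^4p/(2\pi)^4$. The superscript $e$ selects terms with an even number of Dirac matrices.

Set $m_q=1$, $A=1/(p^2+1)$, $n=1-i\not p$ and $\varphi=\frac i2F_{\mu\nu}\gamma_\mu\gamma_\nu$. The neutral propagator is $S=An$. The charged one has the additional term

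$$
S_F=-\tfrac12A^2\{n,\varphi\}. \tag{8}
$$

Eq. (7) then gives $(c_1,c_2,c_3)=(1,0,3)$. These are the known one-loop values $L_9=-2L_{10}=\kappa$.

At two loops we insert $-g_s^2C_FD(k)\,\gamma_\alpha\cdots\gamma_\alpha$ in every position. The longitudinal part of the gluon propagator drops out by gauge invariance. No mass counterterm is needed, because the one-loop constants do not depend on $m_q$. Our notation is

$$
\begin{gathered}
p'=p-k,\quad B=\frac1{p'^2+1},\quad P=p+p',\quad s=p\cdot p',\quad W=p^2p'^2-s^2,\\
u\wedge v=\tfrac12[\not u,\not v],\qquad \gamma_{\mu\nu}=\tfrac12[\gamma_\mu,\gamma_\nu].
\end{gathered}
$$

Each graph reduces to a scalar integrand $t(p,p')$, and contributes

$$
\langle t\rangle\equiv24\pi^2g_s^2C_F\int_kD\int_pt=\frac38\int_0^\infty dz\,a(z)\,\tau(z),\qquad \tau=16\pi^2\int_pt . \tag{9}
$$

All the $p$ integrals converge at fixed $k$, so we may stay in four dimensions and exchange $p\leftrightarrow p'$.

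Shift to $p=\ell+(1-x)k$ and $p'=\ell-xk$. With $\nu=i+j$,

$$
16\pi^2\!\int_pA^iB^j\{1,\ell^2,\ell^4\}=\int_0^1\!dx\,\frac{x^{i-1}(1-x)^{j-1}}{\Gamma(i)\Gamma(j)}\left\{\frac{\Gamma(\nu-2)}{h^{\nu-2}},\frac{2\Gamma(\nu-3)}{h^{\nu-3}},\frac{6\Gamma(\nu-4)}{h^{\nu-4}}\right\}. \tag{10}
$$

Symmetrizing in $x\leftrightarrow1-x$ and using $yz=h-1$ gives $\tau=\int_0^1dx\,T$ for every integrand we shall need:

$$
\begin{array}{ll}
t & T\\ \hline
A^4B(1-p^2+s) & \frac16[(2-5y)h^{-3}-(1-2y)h^{-2}]\\
A^5B(1-p^2+s) & \frac18[(2-7y+2y^2)h^{-4}-(1-3y)h^{-3}]\\
A^2B^2 & yh^{-2}\\
A^3B^2(p^2+2s) & yh^{-2}+\frac12yh^{-3}\\
A^3B^2P^2 & \frac12h^{-2}-\frac12(1-4y)h^{-3}\\
A^4B^2P^2 & \frac43y(1-2y)h^{-3}+\frac12(1-2y)(1-4y)(h^{-3}-h^{-4})\\
A^4B^2V & (\frac16+\frac y3)h^{-2}-\frac16h^{-3}+(\frac23y-2y^2)h^{-4}\\
A^4B^2(3p^2z-4W) & 3y^3z^2h^{-4}\\
A^3B^3W & \frac34y(h^{-2}-h^{-3})\\
A^3B^3s & \frac12y^2(3h^{-4}-h^{-3})\\
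A^3B^3z & \frac32y^2zh^{-4}
\end{array}\tag{11}
$$

Here $V=p^2(p^2+p'^2)-p^2z/3-2W/9$.

The following expressions integrate to zero over $x$:

$$
\begin{aligned}
E_1&=-h^{-2}+2h^{-3}+y(2h^{-2}-8h^{-3}),\\
E_2&=-2h^{-3}+3h^{-4}+y(6h^{-3}-12h^{-4}),\\
E_3&=y(-h^{-3}+3h^{-4})+y^2(2h^{-3}-12h^{-4}).
\end{aligned}\tag{12}
$$

They are the $x$ derivatives of $(1-2x)$ times $yh^{-2}$, $yh^{-3}$ and $y^2h^{-3}$, respectively.

The integrands of $\Phi_1$ and $\Phi_2$ can be written $y(h^{-3}-h^{-4})$ and $y(h^{-2}-2h^{-3}+h^{-4})$. Both kernels are $O(z^{-2}\ln z)$ at large $z$, so the $X_i$ converge.

## III. Pion Charge Radius

The radius is $\langle r_\pi^2\rangle=12L_9/f_\pi^2$, so we need all three $c_i$. Write the sum of the two-loop Dirac traces as $t_1q^2\delta_{\mu\nu}+t_2q_\mu q_\nu+it_3F_{\mu\nu}$. Then $\delta c_i=\langle t_i\rangle$.

We begin with $F=0$. A self-energy insertion replaces $S^e$ by

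$$
[S(p)\gamma_\alpha S(p')\gamma_\alpha S(p)]^e=4A^2B(1-p^2+s). \tag{13}
$$

Route $q$ through the other line, whose averaged order-$q^2$ term is $-q^2A^3$. The two insertions then contribute $-32A^5B(1-p^2+s)$ to $t_1$.

In the exchange graph the lines carry momenta $p\pm q/2$ and $p'\pm q/2$. Their even parts are

$$
-iA_\pm B_\pm\left(P_\alpha\pm q_\alpha\mp\gamma_\alpha\wedge k\right). \tag{14}
$$

Since $(\gamma_\alpha\wedge k)\gamma_\nu(\gamma_\alpha\wedge k)=4k_\nu\not k-z\gamma_\nu$, the symmetric part of the trace is

$$
-4A_+A_-B_+B_-\left[(2p^2+2p'^2-q^2)\delta_{\mu\nu}-4k_\mu k_\nu\right].
$$

The antisymmetric part integrates to zero. We expand $A_+A_-=A^2[1-q^2A/2+(p\cdot q)^2A^2]$, and likewise $B_+B_-$. Averaging over rotations gives

$$
(p\cdot q)^2k_\mu k_\nu\to\tfrac1{72}\left[(3p^2z+2W)q^2\delta_{\mu\nu}+(6p^2z-8W)q_\mu q_\nu\right].
$$

Collecting terms,

$$
\begin{aligned}
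t_1&=-32A^5B(1-p^2+s)+4A^2B^2+4A^3B^2P^2-4A^4B^2V,\\
t_2&=\tfrac89A^4B^2(3p^2z-4W).
\end{aligned}\tag{15}
$$

Next we set $q=0$ and work to first order in $F$. To project out $t_3$, put $F_{\rho\sigma}=\delta_{\rho\mu}\delta_{\sigma\nu}-\delta_{\rho\nu}\delta_{\sigma\mu}$ and sum over $\mu,\nu$. This turns $F_{\mu\nu}$ into 12 and $\varphi$ into $i\gamma_{\mu\nu}$. A term $Y\varphi Z$ on the charged line, with $N$ on the neutral line, therefore contributes

$$
\tfrac1{12}{\rm tr}\,[\mathcal E(Y,Z)N],\qquad \mathcal E(Y,Z)=\gamma_\mu Y\gamma_\mu\,\gamma_\nu Z\gamma_\nu-\gamma_\mu YZ\gamma_\mu. \tag{16}
$$

In particular, $\mathcal E(1,\not u\not v)=\mathcal E(\not u\not v,1)=12\,u\cdot v$ and $\mathcal E(\not u,\not v)=4\,u\wedge v$. There are three graphs.

*Exchange.* By (5) and (8), the order-$F$ part of the charged line is

$$
\begin{aligned}
&iA^2B\left(\varphi\gamma_\alpha\not p'+\tfrac12\{\not p,\varphi\}\gamma_\alpha+\tfrac12\gamma_\alpha[\not p,\varphi]\right)\\
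&+iAB^2\left(\not p\gamma_\alpha\varphi+\tfrac12\gamma_\alpha\{\not p',\varphi\}-\tfrac12[\not p',\varphi]\gamma_\alpha\right)\\
&+2(p_\rho F_{\rho\sigma}p'_\sigma)A^2B^2(\gamma_\alpha\not p'+\not p\gamma_\alpha).
\end{aligned}\tag{17}
$$

Under $\mathcal E$ the first two brackets become $12P_\alpha+4p\wedge\gamma_\alpha$ and $12P_\alpha+4\gamma_\alpha\wedge p'$. Traced with the neutral line (14), they give $8A^3B^2(2p^2+p'^2+s)$.

The last term gives the antisymmetric trace $-32iA^3B^3(p_\rho F_{\rho\sigma}p'_\sigma)(p_\mu p'_\nu-p_\nu p'_\mu)$. Its two tensor factors average to $WF_{\mu\nu}/6$, so it contributes $-\frac{16}3A^3B^3W$.

*Self-energy on the neutral line.* Eqs. (8) and (13) give $-16A^4B(1-p^2+s)$.

*Self-energy on the charged line.* Here we expand $S_1\star\gamma_\alpha S_1(p')\gamma_\alpha\star S_1$. The middle factor is $\Sigma+\Sigma_F$, with $\Sigma=B(4+2i\not p')$ and $\Sigma_F=iB^2\{\not p',\varphi\}$.

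By (16), the terms $S_F\Sigma S+S\Sigma S_F$ give $-A^4B(32-16p^2+24s)$, and $S\Sigma_FS$ gives $8sA^3B^2$. The derivative terms of (5) give

$$
-\tfrac1{12}A\,{\rm tr}\,\gamma_{\mu\nu}\left(\partial_\mu S\,\partial_\nu\Sigma\,S+S\,\partial_\mu\Sigma\,\partial_\nu S+\partial_\mu S\,\Sigma\,\partial_\nu S\right).
$$

The first two traces each equal $-96A^2B+48A^2B^2(p'^2-2s)$. The third is $192A^2B+96A^3B(s-2p^2)$. This graph therefore totals $-32A^4B(1-p^2+s)+A^3B^2(24s-8p'^2)$.

Adding the three graphs,

$$
t_3=-48A^4B(1-p^2+s)+16A^3B^2(p^2+2s)-\tfrac{16}3A^3B^3W. \tag{18}
$$

From (11) we now obtain $T_2=\frac83y^3z^2h^{-4}$ and

$$
\begin{aligned}
T_1&=\left(\tfrac43+\tfrac83y\right)h^{-2}+\left(\tfrac83-4y\right)h^{-3}+\left(-8+\tfrac{76}3y\right)h^{-4},\\
T_3&=(8-4y)h^{-2}+(-16+52y)h^{-3}.
\end{aligned}
$$

The identities (12) simplify these to

$$
T_1+\tfrac43E_1+\tfrac83E_2=\tfrac y3\left(16h^{-2}+4h^{-3}-20h^{-4}\right),\qquad T_3+8E_1=12y(h^{-2}-h^{-3}).
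$$

Thus $\tau_1=12\Phi_1+\frac{16}3\Phi_2$, $\tau_2=\frac83\Phi_2$ and $\tau_3=12(\Phi_1+\Phi_2)$. By (9),

$$
c_1=1+\tfrac92X_1+2X_2,\qquad c_2=X_2,\qquad c_3=3+\tfrac92(X_1+X_2). \tag{19}
$$

Eq. (6) now gives $L_9$ and $L_{10}$ as stated in (1). The quark-loop radius [10] becomes

$$
\langle r_\pi^2\rangle=\frac{N_c}{4\pi^2f_\pi^2}(1+X_2)\ \longrightarrow\ \frac{3}{4\pi^2f_\pi^2}\left(1+\frac{4\alpha_s}{9\pi}\right), \tag{20}
$$

where the last form is for $N_c=3$ and constant coupling. Gluon exchange increases the radius for every positive $\alpha_s(k^2)$.

Three published results check this calculation.

1. For constant coupling, $c_1=1+17a/12$. This is the known correction to the $S$ parameter [8].
2. The longitudinal combination is $c_1+c_2=1+7a/4$. The axial Ward identity relates it to the first pseudoscalar moment, whose known correction is $1+7\alpha_s/3\pi$ [9].
3. A soft component of the propagator produces a condensate $\langle\frac{\alpha_s}\pi G^2\rangle=(3N_cm_q^4/4\pi^2)\int dz\,z\,a(z)$. At small $z$, $\Phi_1\simeq z/30$ and $\Phi_2=O(z^2)$. Eq. (1) then leaves $L_2$ and $L_9$ unchanged, and multiplies $L_3$ and $L_{10}$ by $1+\pi^2\langle\frac{\alpha_s}\pi G^2\rangle/5N_cm_q^4$. This is the result of [6].

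## IV. Radiative Pion Decay Form Factors and $\pi^0\to2\gamma$ Decay

The anomaly fixes the $\pi^0\to2\gamma$ amplitude, and hence $F_V(0)$, to all orders in the chiral limit [11]. Only $F_A$ is corrected.

The quark-loop ratio is $2(L_9+L_{10})/\kappa$, in which $X_2$ cancels. The meson loop adds $-1/N_c$ [1], and has no gluon correction at this order because mesons are colorless. Therefore

$$
\gamma=1-\frac1{N_c}-\frac92X_1\ \longrightarrow\ \frac23-\frac{\alpha_s}{\pi}. \tag{21}
$$

Since $\Phi_1>0$, every positive gluon coupling lowers $\gamma$, which is the direction the data require. The quark-loop factor $1-\alpha_s/\pi$ coincides with the one in the heavy-quark $H\to\gamma\gamma$ amplitude [12]. We do not claim that the equality persists at higher orders.

The kernels also determine which gluon momenta matter, in the sense of [13]. Substituting $\xi=yz$ in (2) gives

$$
\begin{aligned}
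6\int_0^\infty dz\,z^{-u}\Phi_1&=\frac{\Gamma(1+u)^2\,\Gamma(2-u)\Gamma(2+u)}{\Gamma(2+2u)},\\
3\int_0^\infty dz\,z^{-u}\Phi_2&=\frac{\Gamma(1+u)^3\,\Gamma(3-u)}{2\,\Gamma(2+2u)}.
\end{aligned}\tag{22}
$$

Their derivatives at $u=0$ generate the terms $\beta_0^{j}\alpha_s^{j+1}$ of the bubble-chain approximation for every $j$.

The first derivatives give mean values $\ln z=2$ and $\ln z=7/2$. For $m_q=325$ MeV, $\gamma$ thus samples the coupling near $e\,m_q\approx0.9$ GeV. The radius samples it near $e^{7/4}m_q\approx1.9$ GeV.

## V. Charged Pion Polarizabilities

Terent'ev's relation [14] converts (21) into

$$
\alpha_{\pi^+}=-\beta_{\pi^+}=\frac{\alpha}{8\pi^2m_\pi f_\pi^2}\left(\frac23-\frac{\alpha_s}\pi\right)\approx(4.0-1.9\,\alpha_s)\times10^{-4}\,{\rm fm}^3, \tag{23}
$$

at leading chiral order, with $f_\pi=92.2$ MeV.

The review [3] uses $\alpha_s\approx0.75$ at the $\sigma$ mass. That value gives $\gamma=0.43$ and $\alpha_{\pi^+}=2.6\times10^{-4}\,{\rm fm}^3$. In the same units, COMPASS finds $2.0\pm0.6\pm0.7$ [15], and two-loop ChPT gives $(\alpha_{\pi^+}-\beta_{\pi^+})/2=2.85\pm0.50$ [5].

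## VI. $\pi\pi$ Scattering

Take $L_\mu$ and $R_\mu$ constant, so that $\nabla\cdot\Delta=-i[L_\mu,R_\mu]$. In (4), the coefficient of the alternating trace ${\rm Tr}(L_\mu R_\nu L_\rho R_\sigma)$ is

$$
-2L_0\,\delta_{\mu\rho}\delta_{\nu\sigma}-(L_3'+L_D)(\delta_{\mu\nu}\delta_{\rho\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}). \tag{24}
$$

All four quark segments flip chirality. The one-loop coefficient is $\frac{N_c}4\int_pA^4\,{\rm tr}\,\gamma_\mu\gamma_\nu\gamma_\rho\gamma_\sigma$, and $N_c\int_pA^4=\kappa/2$.

Using (13) and (14) and averaging over rotations, a gluon can be placed in three ways:

- On one segment (four placements), it replaces $A^4$ by $4A^5B(1-p^2+s)$.
- Across one vertex (four placements), it replaces $A^4$ by $-A^4B^2P^2$.
- Between opposite segments (two placements), it replaces $A^4\gamma_\nu\gamma_\rho$ by $-A^3B^3[(P^2+3z)\delta_{\nu\rho}+(P^2-z)\gamma_{\nu\rho}]$.

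The coefficient of $\delta_{\mu\rho}\delta_{\nu\sigma}$ in the summed traces is

$$
t_0=-64A^5B(1-p^2+s)+16A^4B^2P^2+32A^3B^3s. \tag{25}
$$

The other two structures each have coefficient $-t_0-16zA^3B^3$. From (11),

$$
T_0=\left(16-\tfrac{152}3y+\tfrac{16}3y^2\right)h^{-3}+(-24+104y-32y^2)h^{-4}=\tfrac83E_3-8E_2 .
$$

Hence $\tau_0(z)$ vanishes identically. It follows that

$$
2L_0=\tfrac\kappa2,\qquad -(L_3'+L_D)=\tfrac\kappa2\left(1+\langle16zA^3B^3\rangle\right)=\tfrac\kappa2(1+9X_1). \tag{26}
$$

With $L_D$ from (6) and (19), this completes the derivation of (1).

The vanishing of $\tau_0$ has an all-orders explanation. In any gluon field, the chirality-flip propagator is $m_q\mathcal G$, with $\mathcal G=(m_q^2-\not D^2)^{-1}$. As in instanton calculations [16], we split it into chiral blocks:

$$
\mathcal G^L=g_L+\sigma^ig_L^i,\qquad \mathcal G^R=g_R+\sigma^jg_R^j .
$$

The alternating term is $\frac12m_q^4{\rm Tr}[\gamma_\mu P_L\mathcal G\gamma_\nu\mathcal G\gamma_\rho\mathcal G\gamma_\sigma\mathcal G]$, with two blocks of each chirality.

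The gluon average is invariant under $SO(4)\simeq SU(2)\times SU(2)$. The Pauli matrices of each chirality therefore occur only in the pair $\frac13\sigma^i\otimes\sigma^i=\frac13(2\mathcal P-1)$, where $\mathcal P$ swaps spinor indices. Four tensors result:

- No swap gives $2(\delta_{\mu\nu}\delta_{\rho\sigma}-\delta_{\mu\rho}\delta_{\nu\sigma}+\delta_{\mu\sigma}\delta_{\nu\rho}+\epsilon_{\mu\nu\rho\sigma})$. Call its coefficient $x_+/2$.
- One swap gives $4\delta_{\nu\rho}\delta_{\mu\sigma}$ or $4\delta_{\mu\nu}\delta_{\rho\sigma}$. Neither contributes to $L_0$ or to the $\epsilon$ term.
- Two swaps reverse the order of the trace, giving the first tensor with $\epsilon\to-\epsilon$. Call its coefficient $x_-/2$.

Thus $2L_0=x_++x_-$, while the $\epsilon$ term has coefficient $x_+-x_-$. The latter is a term of the Wess–Zumino–Witten action at $U=1$. The Adler–Bardeen theorem [11] fixes it at its one-loop value, $\kappa/2$.

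Two swaps arise only when all four blocks carry Pauli matrices. The single-flavor-trace part of $L_2$ therefore obeys, to all orders in $\alpha_s$,

$$
L_2=\frac{N_c}{192\pi^2}+\frac49\,\mathcal N,\qquad \mathcal N=\frac{m_q^4}{\rm Vol}\,\overline{{\rm Tr}\,g_L^ig_R^jg_L^ig_R^j}. \tag{27}
$$

The trace runs over color and spacetime, and the bar denotes the gluon average. Each factor in $\mathcal N$ is at least of order $g_s$, so $\mathcal N=O(\alpha_s^2)$. This confirms $\tau_0=0$ independently.

Eq. (27) also makes the three-loop term accessible. At lowest order $g^i_{L,R}=-Ab^i_{L,R}A$, where $b_L^i=\frac12g_s\eta^i_{\mu\nu}G_{\mu\nu}$ and $b_R^j=\frac12g_s\bar\eta^j_{\mu\nu}G_{\mu\nu}$ in terms of 't Hooft symbols. For a massless gluon, the contraction of $b_L^i$ with $b_R^j$ is $g_s^2C_FO^{ij}(k)$, where

$$
O^{ij}(k)=\eta^i_{\mu\nu}\bar\eta^j_{\rho\nu}\frac{k_\mu k_\rho}{k^2},\qquad O^{ij}O^{ij}=3 .
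$$

At large $N_c$ with $a$ fixed, only the two contractions of adjacent pairs survive. Graphs with two flavor traces are also suppressed. Each adjacent pair gives

$$
g_s^2C_F\int_kO^{ij}(k)B^2=\frac a4\,O^{ij}(p)\,v,\qquad v=\int_0^1\frac{p^2x^2\,dx}{1+(1-x)p^2}=\sum_{j\ge3}\frac{w^{j-2}}j, \tag{28}
$$

with $w=p^2/(1+p^2)$. Hence

$$
\mathcal N=6N_c\left(\frac a4\right)^2\int_pA^4v^2=\frac{3N_ca^2}{128\pi^2}\int_0^1dw\,w(1-w)v^2 .
$$

Squaring the series in (28), the last integral is

$$
2\sum_{i\ge3}\frac1i\sum_{j\ge i+3}\frac1{j(j-1)(j-2)}=\sum_{i\ge3}\frac1{i(i+1)(i+2)}=\frac1{24}.
$$

The three-loop result at large $N_c$ is therefore

$$
L_2=\frac{N_c}{192\pi^2}\left[1+\frac{a^2}{12}+O(a^3)\right]. \tag{29}
$$

The correction is below one percent for $a\le0.33$.

Finally we consider the s-wave $I=0$ scattering length. The pion equation of motion turns the $L_D$ term into $l_3=2L_D$, and $l_1=4L_1+2L_3$. For constant coupling, gluons shift the two-flavor constants of [2] by $\delta\bar l_1=N_ca/2$ and $\delta\bar l_3=7N_ca/3$. They leave $\bar l_2$ and $\bar l_4$ unchanged. The one-loop ChPT formula [2] then gives

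$$
\delta a^{(0)}_{\pi\pi}=\frac{7m_\pi}{32\pi f_\pi^2}\,\frac{5m_\pi^2}{84\pi^2f_\pi^2}\left(\delta\bar l_1-\tfrac38\delta\bar l_3\right)\approx-0.001\,\alpha_s\,m_\pi^{-1}. \tag{30}
$$

This holds with the $\sigma$-exchange contribution fixed. It is far too small to reconcile the value $0.27\,m_\pi^{-1}$ of [1] with the measured $(0.221\pm0.006)\,m_\pi^{-1}$ [17].

## VII. Summary

We have extended the quark-loop predictions of [1] for $r_\pi$, $F_A/F_V$ and $\alpha_{\pi^+}$ to two loops in the gluon interaction. For any gluon propagator, the corrections to $L_1$, $L_2$, $L_3$, $L_9$ and $L_{10}$ are fixed by the two positive kernels (2). The anomaly protects $L_2$ at two loops, and its planar three-loop term is (29).

For comparison with data we add the one-loop meson terms of the linear $\sigma$ model [2]. These contribute $\ln(m_\sigma^2/m_\pi^2)-11/6$ to both $\bar l_2$ and $\bar l_6$. The quark loop adds $192\pi^2L_2$ and $192\pi^2L_9$, respectively. We take $m_\sigma=650$ MeV as in [1]. The range of $\alpha_s$ in Table I is illustrative.

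**Table I.** Quark-level L$\sigma$M predictions and experiment.

| | One loop | With gluons, $\alpha_s=0.5$ to $0.75$ | Data |
|---|---|---|---|
| $\gamma=F_A/F_V$ | 0.67 | 0.51 to 0.43 | $0.50\pm0.05$ [5] |
| $\alpha_{\pi^+}$ ($10^{-4}\,{\rm fm}^3$) | 4.0 | 3.0 to 2.6 | $2.0\pm0.9$ [15] |
| $\bar l_6$ (charge radius) | 13.2 | 14.1 to 14.5 | $16.0\pm0.9$ [18] |
| $\bar l_2$ ($\pi\pi$ d waves) | 4.24 | 4.24 | $4.3\pm0.1$ [19] |

The three one-loop values that disagree with experiment all move toward it. The one that already agrees is protected by the anomaly. The discrepancy in $\gamma$ disappears for an averaged coupling $\alpha_s=0.52\pm0.16$. The radius remains low by about two standard deviations.

These are results within the model (3), and the expansion parameter $a\approx0.2$–$0.3$ is only moderately small. We have not computed the two-loop graphs involving the Yukawa and meson self-couplings. They are suppressed by $1/N_c$, but need not be negligible at $N_c=3$. We also give no new prediction for $\gamma\gamma\to\pi^0\pi^0$ or for the full $a^{(0)}_{\pi\pi}$, both of which depend on $\sigma$ exchange.

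## References

[1] M.D. Scadron, Mod. Phys. Lett. A14 (1999) 1349, hep-ph/9910243.

[2] J. Gasser and H. Leutwyler, Ann. Phys. 158 (1984) 142; Nucl. Phys. B250 (1985) 465.

[3] M.D. Scadron, G. Rupp and R. Delbourgo, Fortsch. Phys. 61 (2013) 994, arXiv:1309.5041.

[4] M. Bychkov et al., Phys. Rev. Lett. 103 (2009) 051802.

[5] J. Bijnens and P. Talavera, Nucl. Phys. B489 (1997) 387; J. Gasser, M.A. Ivanov and M.E. Sainio, Nucl. Phys. B745 (2006) 84. We use their $\bar l_6-\bar l_5=3.0\pm0.3$, with $\gamma=(\bar l_6-\bar l_5)/6$.

[6] D. Espriu, E. de Rafael and J. Taron, Nucl. Phys. B345 (1990) 22. See also J. Bijnens, C. Bruno and E. de Rafael, Nucl. Phys. B390 (1993) 501.

[7] See, for example, the calculations in nucl-th/9511016 and hep-ph/0203040.

[8] A. Djouadi and P. Gambino, Phys. Rev. D49 (1994) 3499; S. Di Chiara, C. Pica and F. Sannino, arXiv:1008.1267. The latter print the coefficient $17/12$ with a prefactor $\alpha/4\pi$. Our $\alpha_s/\pi$ is the normalization in which their Eq. (B3) reproduces the standard factor $1+3C_F\alpha_s/4\pi$ for the vector-current logarithm.

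[9] K.G. Chetyrkin, J.H. Kühn and M. Steinhauser, Nucl. Phys. B505 (1997) 40.

[10] S.B. Gerasimov, Sov. J. Nucl. Phys. 29 (1979) 259; R. Tarrach, Z. Phys. C2 (1979) 221.

[11] S.L. Adler and W.A. Bardeen, Phys. Rev. 182 (1969) 1517; J. Wess and B. Zumino, Phys. Lett. B37 (1971) 95; E. Witten, Nucl. Phys. B223 (1983) 422.

[12] A. Djouadi, M. Spira, J.J. van der Bij and P.M. Zerwas, Phys. Lett. B257 (1991) 187.

[13] S.J. Brodsky, G.P. Lepage and P.B. Mackenzie, Phys. Rev. D28 (1983) 228; M. Neubert, Phys. Rev. D51 (1995) 5924.

[14] M.V. Terent'ev, Sov. J. Nucl. Phys. 16 (1973) 87.

[15] C. Adolph et al., Phys. Rev. Lett. 114 (2015) 062002.

[16] L.S. Brown, R.D. Carlitz, D.B. Creamer and C. Lee, Phys. Rev. D17 (1978) 1583.

[17] J.R. Batley et al., Eur. Phys. J. C70 (2010) 635.

[18] J. Bijnens, G. Colangelo and P. Talavera, JHEP 05 (1998) 014.

[19] G. Colangelo, J. Gasser and H. Leutwyler, Nucl. Phys. B603 (2001) 125.
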